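\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Ha}{\mathcal H}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\inv}{inv}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\begin{document}
\title{Quadratic White Noises over Arbitrary $*$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all $*$-algebras with a trace over which the quadratic bosonic
white noise has a Fock representation. No unit, topology or boundedness is
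assumed. The trace must be the sum of an abelian trace and of traces of
irreducible Hilbert--Schmidt representations, with weights in the Wallach
sets, and every such sum is admissible. This gives a complete answer to a
question of \'Sniady. For commutative algebras we also represent the
$q$-deformed quadratic relations.
\end{abstract}
\maketitle

\section{Introduction}

Accardi, Lu and Volovich \cite{ALV} renormalized the squares of the white
noise creation and annihilation operators and arrived at the relation
$$[b_\phi,b^*_\psi]=2\gamma_0\langle\phi,\psi\rangle+4n_{\bar\phi\psi}.$$
Its right-hand side involves the product of two test functions, so the test
functions have to form an algebra. For algebras of functions a Fock
representation was constructed, by different methods, in
\cite{ALV,AS,Sn,AFS}; see \cite{ADS} for the algebra $L^2\cap L^\infty$.

The construction of \'Sniady \cite{Sn} rests on an explicit sesquilinear
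form, which makes sense for any $*$-algebra with a tracial state. He observed
that the form need not be positive, and asked whether it is positive for some
nontrivial noncommutative algebras. The free quadratic noise of the same paper
exists over every $*$-algebra with a state; see also \cite{AM}.

In Sect.~\ref{sec:relations} we state our main result, Theorem~\ref{thm:main}.
It describes all traces on all $*$-algebras for which the form is positive,
either in every degree or up to a prescribed degree $k\geq2$. Noncommutative
examples exist, but their noncommutative part is always discrete.

In Sect.~\ref{sec:positivity} we prove that our condition is sufficient. This
half is assembled from known facts. For a full matrix algebra the form is
that of a scalar lowest weight module of $\mathfrak u(d,d)$, and the
admissible parameters were found by Berezin, Gindikin, Vergne--Rossi and
Wallach \cite{Be,Gi,VR,Wa}; for infinite rank see \cite{NO}. Jakobsen and Kac
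\cite{JK} computed the same form for $\mathfrak{sl}_2$ over a noncommutative
algebra and studied its positivity, as did Gao and Zeng \cite{GZ} for quantum
tori. We know of no earlier classification for general algebras, even for
$C^*$-algebras.

In Sect.~\ref{sec:bounded} and \ref{sec:structure} we prove necessity. The
main difficulty is that the elements of a general $*$-algebra have no spectral
projections, and their moments may grow arbitrarily fast. We show that
positivity in degree two forces every commutator to be bounded. After that,
von Neumann algebras can be used.

In Sect.~\ref{sec:states} we specialize to tracial states, which is the
setting of \'Sniady's question, and give examples. One of them conflicts with
a result of \cite{GZ}.

In Sect.~\ref{sec:deformed} we treat the $q$-deformed quadratic relation. It
is postulated in \cite{Sn} for general $q$, but represented there only in the
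bosonic case and in a free limit.

\section{Quadratic White Noise over a $*$-Algebra}
\label{sec:relations}

\subsection{Traces and the quadratic form}
Throughout, $\A$ is a complex associative $*$-algebra. Sesquilinear forms are
antilinear in the first variable, and \emph{positive} means positive
semidefinite.

\begin{definition}
A \emph{trace} on $\A$ is a symmetric bilinear form $\tau$ such that
$\tau(xy,z)=\tau(x,yz)$ and $\tau(x^*,x)\geq0$. For $n\geq2$ we write
$\tau(x_1\cdots x_n)=\tau(x_1,x_2\cdots x_n)$; this is cyclically invariant.
For even $p\geq2$ we put $\|x\|_p=\tau((x^*x)^{p/2})^{1/p}$. The trace is
\emph{abelian} if $\|[x,y]\|_2=0$ for all $x,y$.
\end{definition}

On a unital algebra traces are just positive tracial functionals. The
definition also covers infinite traces, such as the integral on
$L^2\cap L^\infty$. The elements with $\|x\|_2=0$ form a $*$-ideal, by the
Cauchy--Schwarz inequality.

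On $\A^{\otimes j}$ we consider the Hermitian form
\begin{equation}\label{eq:form}
\langle x_1\otimes\cdots\otimes x_j,\,y_1\otimes\cdots\otimes y_j\rangle_\tau
=\frac1{j!}\sum_{\sigma\in S_j}\ \prod_{(i_1\dots i_m)}
\tau(x_{i_1}^*y_{i_1}\cdots x_{i_m}^*y_{i_m}),
\end{equation}
where the product runs over the cycles of $\sigma$. Different degrees are
orthogonal, and $\A^{\otimes0}=\C\Omega$ with $\Omega$ a unit vector. For
$\tau=\gamma_0\mu$ this is the form of \cite[Sect.~4]{Sn} divided by $2^j$.

The symmetric power $\A^{\vee j}$ is spanned by the tensors
$$x_1\vee\cdots\vee x_j=\sum_{\sigma\in S_j}x_{\sigma(1)}\otimes\cdots\otimes
x_{\sigma(j)}.$$
The number $\langle x_1\vee\cdots\vee x_j,y_1\vee\cdots\vee y_j\rangle_\tau$
is a sum over all arrangements of the letters $x_i^*$, $y_i$ into oriented
cycles in which the two kinds of letters alternate. Each arrangement
contributes the product of the traces of its cycles.

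\subsection{Commutation relations}
As indicated in \cite{Sn}, the number operator splits into a left and a right
one. The relations are
\begin{equation}\label{eq:rel}
\begin{gathered}
{}[b_x,b_y^*]=\tau(x^*y)+\ell_{yx^*}+r_{x^*y},\qquad
[b_x,b_y]=[b^*_x,b^*_y]=0,\\
[\ell_a,b_y^*]=b^*_{ay},\qquad [r_a,b_y^*]=b^*_{ya}.
\end{gathered}
\end{equation}
A \emph{Fock representation} consists of operators $b_a^*,\ell_a,r_a$ on a
pre-Hilbert space, linear in $a$, which have adjoints $b_a,\ell_{a^*},r_{a^*}$
and satisfy (\ref{eq:rel}). We require a unit vector $\Omega$, killed by all
$b_a,\ell_a,r_a$, such that the vectors $b^*_{y_1}\cdots b^*_{y_j}\Omega$ span
the space. For commutative $\A$ we have $\ell=r$, and we recover the
relations of \cite{ALV} up to normalization.

\begin{proposition}\label{prop:fock}
A Fock representation exists if and only if the form (\ref{eq:form}) is
positive on every $\A^{\vee j}$.
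\end{proposition}

\begin{proof}
On $\bigoplus_j\A^{\vee j}$ let $b_y^*\xi=y\vee\xi$. Let $\ell_a$ and $r_a$ be
the derivations extending left and right multiplication by $a$, and let
\begin{equation}\label{eq:ann}
b_x(y_1\vee\cdots\vee y_j)=\sum_i\tau(x^*y_i)\bigvee_{m\neq i}y_m
+\sum_{i\neq l}(y_ix^*y_l)\vee\bigvee_{m\neq i,l}y_m .
\end{equation}
All relations except $[b_x,b_y]=0$ are immediate. In an arrangement, a letter
$x^*$ either forms a cycle with a single $y_i$ or stands between two different
letters $y_i$, $y_l$. Hence $b_x$ is adjoint to $b_x^*$. Inserting $a$ before
each $y_i$ in turn is the same as inserting it after each $x_i^*$, so $\ell_a$
is adjoint to $\ell_{a^*}$, and similarly for $r_a$. If the form is positive,
all these operators pass to the quotient by the null vectors. There the $b_x$
commute because their adjoints do.

Conversely, in a Fock representation (\ref{eq:rel}) forces $b_x$ to act on
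$b^*_{y_1}\cdots b^*_{y_j}\Omega$ as in (\ref{eq:ann}). By induction the
scalar products of these vectors are given by (\ref{eq:form}).
\end{proof}

\subsection{The classification}
The Wallach sets, with $0$ removed, are
$$W_d=\{1,2,\dots,d-1\}\cup(d-1,\infty),\qquad W_\infty=\{1,2,3,\dots\}.$$
All infinite dimensions are denoted by $\infty$.

\begin{theorem}\label{thm:main}
Let $\tau$ be a trace on a $*$-algebra $\A$ and let
$k\in\{2,3,\dots,\infty\}$. The following are equivalent.
\begin{enumerate}
\item[(a)] The form (\ref{eq:form}) is positive on $\A^{\vee j}$ for all
finite $j\leq k$.
\item[(b)] It is positive on $\A^{\otimes j}$ for all finite $j\leq k$.
\item[(c)] There are an abelian trace $\tau_0$, pairwise inequivalent
irreducible $*$-representations $\pi_i$ of $\A$ by Hilbert--Schmidt operators
on Hilbert spaces of dimensions $d_i\geq2$, and weights
$t_i\in W_{\min(k,d_i)}$, such that
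$$\tau(xy)=\tau_0(xy)+\sum_i t_i\Tr\big(\pi_i(x)\pi_i(y)\big)
\qquad(x,y\in\A),$$
the sum being absolutely convergent.
\end{enumerate}
In particular, the relations (\ref{eq:rel}) have a Fock representation if and
only if {\rm(c)} holds with $t_i\in W_{d_i}$ for all $i$.
\end{theorem}

Clearly (b) implies (a). We prove that (c) implies (b) in
Sect.~\ref{sec:positivity}, and that (a) implies (c) in
Sect.~\ref{sec:structure}.

\section{Positivity of the Form}
\label{sec:positivity}

Write $(\cdot,\cdot)_\tau=j!\,\langle\cdot,\cdot\rangle_\tau$ in degree $j$.
For simple tensors $x,y$, expanding the product over cycles gives
\begin{equation}\label{eq:sum}
(x,y)_{\tau'+\tau''}=\sum_{S\subset\{1,\dots,j\}}
(x_S,y_S)_{\tau'}\,(x_{S^c},y_{S^c})_{\tau''},
\end{equation}
where $x_S$ consists of the factors of $x$ with indices in $S$. Tensor
products of positive forms are positive. Thus (b) is preserved by sums of
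traces, and also by pointwise limits. It suffices to treat each summand
in (c).

For an abelian trace we divide by the null ideal and assume that $\A$ is
commutative. The term of $\sigma$ in (\ref{eq:form}) is then the pull-back of
a tensor power of the form $\tau(x^*y)$ under the map which multiplies the
factors within each cycle. Each term is therefore positive. If $\tau$ is
faithful, the term $\sigma=\mathrm{id}$ is definite.

Next let $\tau=t\Tr$ on the Hilbert--Schmidt operators on a space $K$ of
dimension $d$. Regarding tensors as operators on $K^{\otimes j}$, we have
$$(\xi,\eta)_\tau=\Tr(\xi^*\eta Z),\qquad
Z=\sum_{\sigma\in S_j}t^{\#\mathrm{cycles}(\sigma)}U_\sigma,$$
where $U_\sigma$ permutes the factors. By Jucys' formula \cite{Ju}, $Z$ acts
on the isotypic component of a Young diagram $\lambda$ as the scalar
$$\prod_{(u,v)\in\lambda}(t+v-u),$$
where $u$ is the row and $v$ the column of a box. Only diagrams with at most
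$\min(j,d)$ rows occur. If $t>\min(j,d)-1$, all factors are strictly positive.
If $t$ is a positive integer and some factor is negative, then $\lambda$
contains the box $(t+1,1)$ and the product vanishes. Hence $Z\geq0$ for
$t\in W_{\min(k,d)}$ and $j\leq k$. This proves that (c) implies (b).

We record one more consequence of this computation. Let $E_{uv}$ be a system
of $n\times n$ matrix units with $\tau(E_{11})=t$, and put
$$\Delta_n=\sum_{\sigma\in S_n}\sgn(\sigma)\,
E_{1\sigma(1)}\vee\cdots\vee E_{n\sigma(n)}.$$
As an operator on $(\C^n)^{\otimes n}$ this is $n!$ times the rank one
projection onto the antisymmetric tensors. Therefore
\begin{equation}\label{eq:det}
\langle\Delta_n,\Delta_n\rangle_\tau=n!\;t(t-1)\cdots(t-n+1).
\end{equation}

\section{Boundedness of Commutators}
\label{sec:bounded}

\subsection{Two standard estimates}
The first lemma is the chessboard estimate of \cite{FILS}.

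\begin{lemma}\label{lem:holder}
For even $p$ we have $|\tau(x_1\cdots x_p)|\leq\|x_1\|_p\cdots\|x_p\|_p$.
\end{lemma}

\begin{proof}
Suppose that all $\|x_i\|_p\leq1$. Let $M$ be the maximum of $|\tau|$ over the
words of length $p$ in the letters $x_i,x_i^*$. We must show that $M\leq1$.
Among the maximizing words choose one with a longest alternating segment
$xx^*x\cdots$, of length $m$. Rotate it into the form $UV$, where $U$ and $V$
have length $p/2$ and the segment ends at the end of $U$. Since
$M^2\leq\tau(UU^*)\tau(V^*V)$, the word $UU^*$ is also maximizing. It has an
alternating segment of length $\min(2m,p)$. Hence $m=p$ and $M\leq1$.
\end{proof}

It follows that $\|\cdot\|_p$ is a seminorm and that
$\|xy\|_p\leq\|x\|_{2p}\|y\|_{2p}$. We call $x$ \emph{bounded} if left
multiplication by $x$ is bounded for $\|\cdot\|_2$. The bounded elements form
a $*$-algebra.

\begin{lemma}\label{lem:bounded}
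If $R=\sup_p\|x\|_p<\infty$, then $x$ is bounded.
\end{lemma}

\begin{proof}
Passing to $x^*x$ we may assume that $x=x^*$. The sequence $\|x^ny\|_2^2$,
$n\geq0$, is log-convex. For $n\geq1$ it equals
$\tau(x^{2n}yy^*)\leq R^{2n}\|yy^*\|_2$. Hence $\|xy\|_2\leq R\|y\|_2$.
\end{proof}

\subsection{The form in degree two}
On $\A^{\vee2}$ we have $\langle\cdot,\cdot\rangle_\tau=\Pi+\Phi$, where
\begin{align*}
\Pi(x\vee y,x'\vee y')&=\tau(x^*x')\tau(y^*y')+\tau(x^*y')\tau(y^*x'),\\
\Phi(x\vee y,x'\vee y')&=\tau(x^*x'y^*y')+\tau(x^*y'y^*x').
\end{align*}
The form $\Pi$ is positive. Assume that $\Pi+\Phi$ is positive too, and
define a seminorm by $|\xi|^2=2\Pi(\xi,\xi)+\Phi(\xi,\xi)$. The
Cauchy--Schwarz inequalities for $\Pi$ and $\Pi+\Phi$ give
\begin{equation}\label{eq:CS}
|\Phi(\xi,\eta)|\leq|\xi|\,|\eta|.
\end{equation}
Directly from the definitions,
\begin{equation}\label{eq:simple}
|x\vee y|^2\leq4\|x\|_2^2\|y\|_2^2+\|xy^*\|_2^2+\|y^*x\|_2^2.
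\end{equation}

\begin{theorem}\label{thm:bounded}
If the form (\ref{eq:form}) is positive on $\A^{\vee2}$, then every commutator
in $\A$ is bounded.
\end{theorem}

The idea is to apply (\ref{eq:CS}) to tensors on which $\Phi$ vanishes or is
small. Their seminorms involve only products of two short traces. In this way
the $N$-th moment of a commutator is bounded by its moments of order at most
$0.99N$.

\begin{proof}
It suffices to treat $z=\ii[f,g]$ with $f,g$ self-adjoint. Put
$$\rho_N=\max\{1,\ \|z\|_p:\ p\text{ even},\ 2\leq p\leq N\}.$$
Let $N$ be a large multiple of $100$ and write $\rho=\rho_{0.99N}$. The
constants implied by $\lesssim$ depend only on $\tau,f,g$. We consider
nonempty words in the three letters $f,g,z$. The \emph{degree} of a word is
its number of letters $z$. Let $\delta x=[z,x]$, and let $u=\delta^2f$, which
is self-adjoint. Expressions containing $\delta$ are expanded into words, so
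each $\delta$ adds one to the degree. For a polynomial
$R=\sum R_{ij}X^iY^j$ put $R\cdot x=\sum R_{ij}z^ixz^j$. Thus
$(X-Y)\cdot x=\delta x$.

\medskip\noindent\emph{Step 1. If a word $w$ of length at least two has degree
$D\leq0.98N$ and at most eight letters $f,g$, then
$|\tau(w)|\lesssim\rho^D$.}

Let $p=2000$. There are finitely many words of length less than $p$. Any
other $w$ can be cut into exactly $p$ pieces, each equal to $f$, to $g$, or to
$z^j$ with $1\leq j\leq0.99N/p$. Indeed, the letters $z$ form at most nine
runs, so the least possible number of pieces is at most
$D/\lfloor0.99N/p\rfloor+17$, which is below $p$ for large $N$. Now apply
Lemma~\ref{lem:holder} and $\|z^j\|_p=\|z\|_{jp}^j\leq\rho^j$.

By (\ref{eq:simple}) we obtain in particular
\begin{equation}\label{eq:short}
|x\vee y|\lesssim\rho^{\deg x+\deg y}\qquad\text{if }\deg x+\deg y\leq0.49N
\end{equation}
and the words $x,y$ have at most four letters $f,g$ between them.

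\medskip\noindent\emph{Step 2. Let $x,y$ be words with at most four letters
$f,g$ between them, let $\alpha,\beta\geq1$, and put
$D=\alpha+\beta+2+\deg x+\deg y$. If}
\begin{equation}\label{eq:cond}
D-\min(\alpha,0.48N)-\min(\beta,0.48N)\leq0.48N,
\end{equation}
\emph{then $|\tau(z^\alpha(\delta^2x)z^\beta y)|\lesssim\rho^D$.}

Moving surplus powers of $z$ into $y$, we may assume that $\alpha$, $\beta$
and $\deg x+\deg y+2$ are all at most $0.48N$. We have
$(X-Y)^2X^\alpha Y^\beta=S_1+(X-Y)S_2$, where
\begin{align*}
S_1&=\tfrac12(X-Y)^2(X^\alpha Y^\beta+X^\beta Y^\alpha),\\
S_2&=\tfrac12(X-Y)(X^\alpha Y^\beta-X^\beta Y^\alpha).
\end{align*}
Each $S\in\{S_1,S_2\}$ is real, symmetric and homogeneous. Its coefficients
$S_{ij}$ sum to zero, and all its exponents lie between $1$ and $0.49N$. The
tensor $\hat S=\frac12\sum S_{ij}\,z^i\vee z^j$ therefore satisfies
$$\Phi(\hat S,\hat S)=\tfrac12\Big(\sum S_{ij}\Big)^2\tau(z^{2\deg S})=0,
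\qquad |\hat S|^2=2\Pi(\hat S,\hat S)\lesssim\rho^{2\deg S}.$$
Moreover $\Phi(\hat S,x\vee y)=\tau((S\cdot x)y)$. Hence
$$\tau(z^\alpha(\delta^2x)z^\beta y)
=\Phi(\hat S_1,x\vee y)+\Phi(\hat S_2,\delta x\vee y),$$
and the claim follows from (\ref{eq:CS}) and (\ref{eq:short}).

\medskip\noindent\emph{Step 3. If $0\leq\beta\leq0.2N$, then
$\|z^{N/2-3-\beta}uz^\beta g\|_2^2\lesssim\rho^{N-2}$.}

Put
$$n=0.26N,\qquad m=0.48N-6-2\beta,\qquad e=z^\beta g^2z^\beta,\qquad
w=z^nu.$$
The quantity to be estimated is $\tau(z^{m+2n}ueu)$. First,
$$\|w^2\|_2^2=\tau\big(z^{2n}uz^n(u^2z^nu)\big)\lesssim\rho^{4n+8}$$
by Step 2, since the left side of (\ref{eq:cond}) is $0.3N+8$. Also
$\|w\|_2\lesssim\rho^{n+2}$ by Step 1. So (\ref{eq:simple}) gives
$|w\vee w^*|\lesssim\rho^{2n+4}$, while (\ref{eq:short}) gives
$|z^m\vee e|\lesssim\rho^{m+2\beta}$. By (\ref{eq:CS}), the number
$$\Phi(z^m\vee e,w\vee w^*)=\tau(z^{m+2n}ueu)
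+\tau\big(z^muz^{n+\beta}(g^2z^{n+\beta}u)\big)$$
has modulus $\lesssim\rho^{N-2}$. The same bound holds for its last term by
Step 2, since the left side of (\ref{eq:cond}) is
$n+\beta+4\leq0.46N+4$. This proves the claim.

\medskip
For the remaining steps put $E=\rho^N+\tau(z^N)^{1/2}\rho^{N/2}$.

\medskip\noindent\emph{Step 4. If $\alpha,\beta\geq0$ and $\alpha+\beta=N-3$,
then $|\tau(z^\alpha uz^\beta g)|\lesssim E$.}

Complex conjugation exchanges $\alpha$ and $\beta$, so let $\beta\leq\alpha$.
If $\beta>0.2N$, Step 2 applies. Otherwise the trace is at most
$\|z^{N/2}\|_2\,\|z^{\alpha-N/2}uz^\beta g\|_2$ in modulus, and Step 3
applies.

\medskip\noindent\emph{Step 5. For $\alpha_0=0.7N-2$ and $\beta_0=0.3N$ we have
$|\tau(z^{\alpha_0}(\delta f)z^{\beta_0}g)|\lesssim E$.}

Put $j=\alpha_0-N/2$ and $e=z^{\beta_0}g^2z^{\beta_0}$. By the
Cauchy--Schwarz inequality it suffices to bound
$$\|z^j(\delta f)z^{\beta_0}g\|_2^2=-\tau\big(z^{2j}(\delta f)e(\delta f)\big)$$
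by a constant times $\rho^{N-2}$. The functional $\tau(z^{2j}\,\cdot\,)$
vanishes on the range of $\delta$. Under this functional, applying $\delta$
to the middle factor of a triple product is thus the same as applying
$-\delta$ to each outer factor and adding. Doing this twice, we get
$$-2\tau\big(z^{2j}(\delta f)e(\delta f)\big)
=\tau(z^{2j}uef)+\tau(z^{2j}feu)-\tau\big(z^{2j}f(\delta^2e)f\big).$$
Here $\delta^2e=z^{\beta_0}\delta^2(g^2)z^{\beta_0}$ and $2j=0.4N-4$. After
rotation, Step 2 applies to the three terms with $D=N-2$ and with
$(\alpha,\beta)$ equal to $(2j,\beta_0)$, $(\beta_0,2j)$ and
$(\beta_0,\beta_0)$. In each case the left side of (\ref{eq:cond}) is at most
$0.4N$.

\medskip\noindent\emph{Step 6. Conclusion.}
Since $z=\ii[f,g]$, we have
$$\tau(z^N)=\ii\,\tau\Big(\big((X^{N-1}-Y^{N-1})\cdot f\big)g\Big).$$
Any two monomials of the same degree are congruent modulo $X-Y$. Hence
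$$X^{N-1}-Y^{N-1}=(N-1)(X-Y)X^{\alpha_0}Y^{\beta_0}+(X-Y)^2R,$$
where $R$ is homogeneous of degree $N-3$ and $\sum|R_{ij}|\leq N^2$. Steps 4
and 5 give $\tau(z^N)\lesssim N^2E$, and therefore
$\tau(z^N)\lesssim N^4\rho^N$.

The even moments of $z$ are log-convex, so
$\rho_N=\max(1,\|z\|_2,\|z\|_N)$. Thus for some $C\geq1$ and all large
multiples $N$ of $100$,
$$\rho_N\leq(CN^4)^{1/N}\rho_{0.99N}.$$
Choose a sequence of such multiples with
$1.005N_i\leq N_{i+1}\leq N_i/0.99$. The product
$\prod_i(CN_i^4)^{1/N_i}$ converges, so $\sup_N\rho_N<\infty$. By
Lemma~\ref{lem:bounded}, $z$ is bounded.
\end{proof}

\section{Structure of the Admissible Traces}
\label{sec:structure}

In this section we assume condition (a) of Theorem~\ref{thm:main} and
deduce (c).

\subsection{A von Neumann algebra}
Let $\Ha$ be the Hausdorff completion of $\A$ for $\|\cdot\|_2$, and let
$\hat\A$ be its Hausdorff completion for the family of all $\|\cdot\|_p$. The
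Cauchy--Schwarz inequality gives
$\|x\|_p^p\leq\|x\|_2\|x\|_{2p-2}^{p-1}$. Hence $\hat\A$ embeds in $\Ha$, and
a sequence which converges in $\Ha$ and is bounded in each $\|\cdot\|_p$
converges in $\hat\A$. By Lemma~\ref{lem:holder}, $\hat\A$ is a $*$-algebra
with a trace satisfying (a). Let $\B$ be the algebra of its bounded elements.
By Theorem~\ref{thm:bounded}, $\B$ contains all commutators of $\hat\A$.

The span $\B^2$ of the products of two elements of $\B$ is a Hilbert algebra.
The only axiom to check is that products are total. It holds because, for
$x,y\in\B$ and small $\varepsilon>0$, the elements
$(1-(1-\varepsilon xx^*)^n)xy$ tend to $xy$ in $\Ha$. Let $\M$ be the left
von Neumann algebra of $\B^2$, with its canonical faithful normal semifinite
trace, again denoted by $\tau$. Then $L^2(\M)$ is the closure of $\B^2$ in
$\Ha$. Put $\Nn=\M\cap L^2(\M)$.

By the Kaplansky density theorem for Hilbert algebras
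\cite[Theorem~VI.1.26]{Ta}, each element of $\Nn$ is the $\|\cdot\|_2$-limit
of a sequence in $\B^2$ which is bounded in operator norm. Such a sequence is
bounded in all $\|\cdot\|_p$, uniformly in $p$. Hence $\Nn$ is a
$*$-subalgebra of $\hat\A$, and by Lemma~\ref{lem:bounded}
\begin{equation}\label{eq:incl}
\B^2\subset\Nn\subset\B .
\end{equation}

\begin{lemma}\label{lem:type}
We have $\M=\M_0\oplus\bigoplus_iB(K_i)$, where $\M_0$ is abelian and
$d_i=\dim K_i\geq2$. On $B(K_i)$ the trace is $t_i\Tr$ with
$t_i\in W_{\min(k,d_i)}$.
\end{lemma}

\begin{proof}
Let $\M_0$ be the largest abelian direct summand. Any nonzero direct summand
of its complement is noncommutative, so it contains two nonzero orthogonal
equivalent projections $e,e'$. By semifiniteness we may take them of finite
trace. Every nonzero subprojection of $e$ then belongs to a system of
$2\times2$ matrix units in $\Nn$. By (a) and (\ref{eq:det}) its trace is at
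least $1$. Since $\tau(e)<\infty$, the projection $e$ dominates a minimal
projection. The central support of a minimal projection cuts out a type I
factor, and the decomposition follows by exhaustion.

The finite rank operators on $K_i$ lie in $\Nn$. Thus (\ref{eq:det}) gives
$t_i(t_i-1)\cdots(t_i-n+1)\geq0$ for all finite $n\leq\min(k,d_i)$. As
$t_i>0$, this means that $t_i\in W_{\min(k,d_i)}$.
\end{proof}

\subsection{The representations}
Let $\Ha_i=\Nn\cap B(K_i)$ be the space of Hilbert--Schmidt operators on
$K_i$. These are mutually orthogonal closed subspaces of $\Ha$. For
$a\in\hat\A$ let $\pi_i(a)$ be the orthogonal projection of $a$ onto $\Ha_i$.

Let $e\in B(K_i)$ be a projection of rank one. Since $d_i\geq2$, there is a
partial isometry $v\in\Ha_i$ with $v^*v=e$ and $ev=0$. For every $a\in\hat\A$,
$$ea=e[e,a]+v^*[v,eae].$$
So $ea\in\Nn$ by (\ref{eq:incl}), and $ea=e(ea)\in\Ha_i$. It follows that
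$ha\in\Ha_i$ for every finite rank operator $h$ on $K_i$. If $h'$ is another
such operator, then $\tau(h'ha)=\tau(h'h\pi_i(a))$ by the definition of
$\pi_i$. Hence $ha=h\pi_i(a)$, which again has finite rank. Consequently
$$h\pi_i(aa')=(ha)a'=h\pi_i(a)\pi_i(a'),$$
so $\pi_i$ is multiplicative. It preserves the involution, because the
involution is isometric and leaves $\Ha_i$ invariant.

The image of $\A$ is dense in $\Ha$, so its projection is dense in the Hilbert
sum $\bigoplus_i\Ha_i$. The representations $\pi_i$ of $\A$ are therefore
irreducible and pairwise inequivalent. By Bessel's inequality,
$$\tau_0(xy)=\tau(xy)-\sum_it_i\Tr\big(\pi_i(x)\pi_i(y)\big)$$
is a trace on $\hat\A$, and $\tau_0(x^*x)$ is the squared distance from $x$ to
$\bigoplus_i\Ha_i$.

\subsection{The abelian part}
It remains to show that $\tau_0(z^2)=0$ for $z=\ii[f,g]$ with $f,g$
self-adjoint. Let $e\in\M_0$ be a projection of finite trace. For
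$a\in\hat\A$ the element $x=e[e,a]=ea-eae$ lies in $\Nn$ and satisfies $ex=x$,
$xe=0$. Since $e$ is central in $\M$, we get $x=0$. Taking adjoints, we see
that $e$ commutes with $\hat\A$. Hence $\tau(ez)=\ii\,\tau([e,f]g)=0$.

This holds for every such $e$. The element $ez\in\Nn\cap\M_0$ is thus
orthogonal to all projections of finite trace in $\M_0$, so $ez=0$. Therefore
$z^2\in\Nn$ has no component in $\M_0$, which means that $\tau_0(z^4)=0$. By
the Cauchy--Schwarz inequality $\tau_0(z^2f^2)=\tau_0(z^2g^2)=0$, so $zf$ and
$zg$ are null for $\tau_0$. Finally,
$$\tau_0(z^2)=\ii\,\tau_0((zf)g)-\ii\,\tau_0((zg)f)=0.$$
This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Algebras with a Tracial State}
\label{sec:states}

For unital algebras the classification becomes purely algebraic. Dividing by
the null ideal, we may assume that the state is faithful.

\begin{theorem}\label{thm:states}
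Let $\mu$ be a faithful tracial state on a unital $*$-algebra $\A$, and let
$\tau=\gamma_0\mu$ with $\gamma_0>0$. The form (\ref{eq:form}) is positive on
all $\A^{\vee j}$ if and only if
$$\A=\A_0\oplus M_{d_1}(\C)\oplus\cdots\oplus M_{d_n}(\C),$$
where $\A_0$ is commutative or zero, $n\geq0$, $d_i\geq2$, and
$t_i=\gamma_0\mu(e_i)\in W_{d_i}$ for a minimal projection $e_i$ of the $i$-th
matrix block. It is positive definite if and only if, in addition,
$t_i>d_i-1$ for all $i$. Positivity on $\A^{\vee2}$ alone is equivalent to the
same decomposition with all $t_i\geq1$.
\end{theorem}

\begin{proof}
The positivity assertions are sufficient by Theorem~\ref{thm:main}. For
necessity, assume (c). Then $\sum t_id_i\leq\tau(1)$ and $t_i\geq1$, so there
are finitely many $\pi_i$, all of finite dimension. By Burnside's theorem
$\pi=\bigoplus\pi_i$ maps $\A$ onto $\bigoplus M_{d_i}(\C)$. Let $J$ be the
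ideal generated by the commutators. Then $\pi(J)=\bigoplus M_{d_i}(\C)$. The
trace $\tau_0$ vanishes on $J$ and $\tau$ is faithful, so $\pi$ is injective
on $J$. Thus $J$ is an ideal with a unit, hence a direct summand, and its
complement is isomorphic to the commutative algebra $\A/J$.

By (\ref{eq:sum}), the form on $\A^{\otimes j}$ is an orthogonal sum of tensor
products of the forms of the summands. If all $t_i>d_i-1$, these are definite
by Sect.~\ref{sec:positivity}. Otherwise some $t_i$ is an integer smaller than
$d_i$, and $\Delta_{t_i+1}$ is a nonzero null vector.
\end{proof}

\begin{example}
For $M_d(\C)$ with its tracial state, a Fock representation exists exactly
when
$$\gamma_0\in\{d,2d,\dots,(d-1)d\}\cup\big((d-1)d,\infty\big).$$
For $\gamma_0<2$ only commutative algebras are admissible.
\end{example}

\begin{example}
If the commutator ideal of $\A$ has infinite dimension, the form is indefinite
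on $\A^{\vee2}$ for every $\gamma_0>0$. This applies to II$_1$ factors, to
$C([0,1],M_2(\C))$ with the Lebesgue measure, and to group algebras of
infinite nonabelian groups. It also applies to the quantum torus generated by
unitaries $U,V$ with $VU=qUV$, $q\neq1$, with its canonical trace.

For the quantum torus, (\ref{eq:form}) is the form of \cite[Lemma~4.5]{GZ}. As
we understand it, Theorem~4.8 of that paper asserts positive definiteness for
all positive values of the parameter. Since this contradicts
Theorem~\ref{thm:states}, we give a direct check for $q=-1$.

Let $w_g=U^{g_1}V^{g_2}$ for $g\in\Z^2$. Choose a set $G=-G\subset\Z^2$ with
exactly $n$ elements in each of the four classes modulo $2$. Put $c_g=-1$ for
$g\in2\Z^2$ and $c_g=1$ otherwise. The tensor
$\xi=\sum_{g\in G}c_g\,w_g\otimes w_g^{-1}$ is symmetric, and
$$2\langle\xi,\xi\rangle_\tau=4n\gamma_0^2
+\gamma_0\sum_{g,h\in G}c_gc_h(-1)^{g_1h_2-g_2h_1}
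=4n\gamma_0^2-8n^2\gamma_0 .$$
This is negative as soon as $n>\gamma_0/2$.
\end{example}

\section{Deformed Quadratic White Noise}
\label{sec:deformed}

Let $\A$ be commutative. We consider the relations
\begin{equation}\label{eq:q}
b_xb_y^*-Q\,b_y^*b_x=\tau(x^*y)+c\,n_{x^*y},\qquad [n_a,b_y^*]=b^*_{ay}.
\end{equation}
The first one is postulated in \cite[Sect.~2]{Sn}, with $Q=q^4$. That paper
does not prescribe the second one for general $q$, and we have taken the
relation of the usual number operator. At $Q=0$ it differs from the relation
of the free noise in \cite{Sn}. Fock representations are defined as before,
with $n_a$ in place of $\ell_a$ and $r_a$.

\begin{theorem}
For every trace on a commutative $*$-algebra, every $Q\in[-1,1]$ and every
$c\geq0$, the relations (\ref{eq:q}) have a Fock representation.
\end{theorem}

\begin{proof}
On $\bigoplus_j\A^{\otimes j}$ let $b_y^*\xi=y\otimes\xi$, let $n_a$ be the
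derivation extending multiplication by $a$, and let $b_x$ map
$y_1\otimes\cdots\otimes y_j$ to
$$\sum_iQ^{i-1}\,y_1\otimes\cdots\otimes y_{i-1}\otimes
\big(\tau(x^*y_i)+c\,n_{x^*y_i}\big)(y_{i+1}\otimes\cdots\otimes y_j).$$
Then (\ref{eq:q}) holds. Declare different degrees orthogonal, and define a
form in degree $j$ by
$\langle x_1\otimes\cdots\otimes x_j,\eta\rangle\,\Omega
=b_{x_j}\cdots b_{x_1}\eta$. By construction
$\langle b_x^*\xi,\eta\rangle=\langle\xi,b_x\eta\rangle$.

Let $\eta=y_1\otimes\cdots\otimes y_j$. The operator $b_{x_i}$ removes the
factor in some original position $\sigma(i)$. It then either takes a trace, or
multiplies a remaining factor further to the right. Hence
$$\langle x_1\otimes\cdots\otimes x_j,\eta\rangle
=\sum_{\sigma\in S_j}Q^{\inv\sigma}\sum_Fc^{e(F)}
\prod_{T\in F}\tau\Big(\prod_{i\in T}x_i^*y_{\sigma(i)}\Big).$$
Here $\inv$ counts inversions, $e(F)$ counts edges, and $T$ runs over the
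trees of $F$. The inner sum is over the rooted forests $F$ on $\{1,\dots,j\}$
in which $l>i$ and $\sigma(l)>\sigma(i)$ whenever $l$ is the parent of $i$.
This formula shows that the form is Hermitian and that $n_a$ is adjoint to
$n_{a^*}$.

Now let $F$ be any rooted forest on $\{1,\dots,j\}$ and let $\omega\in S_j$.
If $\omega$ increases from each vertex to its parent, put
$$v_{F,\omega}(x_1\otimes\cdots\otimes x_j)
=\bigotimes_{T\in F}\ \prod_{i\in T}x_{\omega(i)},$$
and otherwise put $v_{F,\omega}=0$. Relabelling the vertices gives
$$\langle\xi,\eta\rangle=\frac1{j!}\sum_Fc^{e(F)}\sum_{\omega,\omega'\in S_j}
Q^{\inv(\omega'\omega^{-1})}\,(v_{F,\omega}\xi,\,v_{F,\omega'}\eta),$$
where $(\cdot,\cdot)$ is a tensor power of the form $\tau(x^*y)$. Bo\.zejko
and Speicher \cite{BS} proved that $\sigma\mapsto Q^{\inv\sigma}$ is a
positive definite function on $S_j$ for $-1\leq Q\leq1$. So each forest
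contributes a positive form. The quotient by the null vectors is the required
representation.
\end{proof}

We do not classify deformed relations over noncommutative algebras.

\end{document}
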